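\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{note}[theorem]{Note}
\newenvironment{remark}{\smallskip\noindent\textbf{Remark}.}{\hfill$\square$\smallskip}
\renewcommand{\Re}{\mathop{\rm Re}\nolimits}
\renewcommand{\Im}{\mathop{\rm Im}\nolimits}
\newcommand{\sgn}{\mathop{\rm sgn}\nolimits}
\newcommand{\nm}[1]{|\!|\!|#1|\!|\!|}
\newcommand{\av}[1]{\langle #1\rangle}
\numberwithin{equation}{section}

\begin{document}
\title[Global solutions for a Hele-Shaw bubble]{Global solutions for a
near-circular two-phase Hele-Shaw bubble by a single contraction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of the theorem of Ye and Tanveer that a
near-circular bubble in a Hele-Shaw cell, with surface tension and any viscosity
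ratio, exists for all time and relaxes exponentially to a circle. The problem is
reduced to one semilinear equation without neutral modes, which is solved by one
application of the contraction mapping theorem. The smallness threshold does not
depend on the Sobolev index, and the decay rate is that of the linearized problem.
\end{abstract}

\maketitle

\section{Introduction.}
A bubble of one viscous fluid inside another in a Hele-Shaw cell, driven by
surface tension alone, is expected to relax to a circle. For one fluid and
analytic near-circular shapes this was proved by Constantin and Pugh \cite{CP}.
Ye and Tanveer \cite{YT} proved it for two fluids and shapes whose tangent angle
lies in $H^r$, $r\ge4$. They eliminate the neutral modes with the implicit
function theorem, estimate commutators and singular integrals, and pass to the
limit in a Galerkin scheme by energy estimates. In their work on translating
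bubbles \cite{YT2}, a contraction argument replaces the Galerkin scheme, while
the implicit function and the operator estimates remain. These two papers are the
closest to the present one.

Gancedo, Garc\'ia-Ju\'arez, Patel and Strain \cite{G1} included gravity, using
multilinear estimates in Wiener spaces. In \cite{G2} they shortened that proof,
and avoided the implicit function, by using polar coordinates with a moving pole.
Another line of work derives the stability of circles and spheres in this and
related problems from quasilinear parabolic theory, through center manifolds
(Escher and Simonett \cite{ES}) or a generalized principle of linearized
stability (Pr\"uss and Simonett \cite{PS}; Matioc and Walker \cite{MW1},
\cite{MW2}). These papers go further than we do in other directions, such as
rougher data or higher dimension. Our purpose is an elementary proof of the
theorem of \cite{YT}, and we use none of the results just mentioned.

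As in \cite{YT}, we work with the equal arc-length formulation of Hou, Lowengrub
and Shelley \cite{HLS}. The interface $z(\alpha,t)$ has length $L(t)$ and
satisfies $z_\alpha=\frac{L}{2\pi}e^{i\alpha+i\theta}$, where $\theta$ is real and
$2\pi$-periodic in $\alpha$. A vortex sheet of strength $\gamma$ has normal
velocity $U=\frac{\pi}{L}\Re\mathcal{C}\gamma$ and tangential velocity
$\frac{\pi}{L}\Im\mathcal{C}\gamma$, where
$$
\mathcal{C}\gamma(\alpha)=\frac{z_\alpha(\alpha)}{\pi}\,PV\!\int_0^{2\pi}
\frac{\gamma(\beta)}{z(\alpha)-z(\beta)}\,d\beta
$$
is the Birkhoff-Rott integral, up to a factor. The evolution equations are
\begin{equation*}
\left\{\begin{aligned}
\theta_t&=\frac{2\pi}{L}\big(U_\alpha+T(1+\theta_\alpha)\big),\\
L_t&=-\int_0^{2\pi}(1+\theta_\alpha)U\,d\alpha,
\end{aligned}\right.\tag{A.1}
\end{equation*}
with
\begin{equation*}
\left\{\begin{aligned}
\gamma&=-A_\mu\Im\mathcal{C}\gamma+\frac{2\pi}{L}\sigma\theta_{\alpha\alpha},\\
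T&=\int_0^\alpha(1+\theta_\beta)U\,d\beta
-\frac{\alpha}{2\pi}\int_0^{2\pi}(1+\theta_\beta)U\,d\beta.
\end{aligned}\right.\tag{A.2}
\end{equation*}
Here $\sigma>0$ is the surface tension, and
$A_\mu=\frac{\mu_1-\mu_2}{\mu_1+\mu_2}\in[-1,1]$ is formed from the exterior and
interior viscosities. As in \cite{YT}, $\gamma$ is taken to have zero mean. The
initial condition is
\begin{equation}\label{ic}
\theta(\alpha,0)=\theta_0(\alpha),\qquad L(0)=2\pi.
\end{equation}

\begin{definition}
For $f=\sum_k\hat f(k)e^{ik\alpha}$ we write $\av{f}=\hat f(0)$ and
$$
\|f\|_s^2=|\hat f(0)|^2+\sum_{k\ne0}|k|^{2s}|\hat f(k)|^2,\qquad
\mathcal{Q}_1f=\sum_{|k|\ge2}\hat f(k)e^{ik\alpha}.
$$
$H^s$ is the space of $2\pi$-periodic functions with $\|f\|_s<\infty$, and
$\tilde\theta=\mathcal{Q}_1\theta$.
\end{definition}

\begin{definition}
The Hilbert transform $\mathcal{H}$ is given by
$$
\mathcal{H}f(\alpha)=\frac1{2\pi}PV\!\int_0^{2\pi}f(\beta)\cot\frac{\alpha-\beta}2\,d\beta
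=-i\sum_{k\ne0}\sgn(k)\hat f(k)e^{ik\alpha}.
$$
We also put $\Lambda=\mathcal{H}\partial_\alpha$, which has symbol $|k|$, and
$\mathcal{J}f(\alpha)=\int_0^\alpha(f-\av f)\,d\beta$.
\end{definition}

\begin{definition}
A real function $\theta$ describes a bubble if the curve
$\int_0^\alpha e^{i\beta+i\theta(\beta)}d\beta$ is closed, that is
$\av{e^{i\alpha+i\theta}}=0$, and does not intersect itself. The area of the
bubble is $\mathcal{S}=\frac12\Im\int_0^{2\pi}z^\ast z_\alpha\,d\alpha$.
\end{definition}

The proof rests on three devices. First, we divide $z(\alpha)-z(\beta)$ by
$e^{i\alpha}-e^{i\beta}$ and take the logarithm in the Banach algebra
$H^r(\mathbb{T}^2)$. This writes $\mathcal{C}$, on functions of zero mean, as
$\mathcal{H}$ plus a small smoothing operator, and no singular integral has to be
estimated. Second, we do not solve the closure condition for the neutral modes
$\hat\theta(\pm1)$. Instead we add to the equation a term which damps these modes
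and vanishes on closed curves. Third, we use the Fourier weight $(1+|k|/2)^r$,
with which all constants are independent of $r$.

The general ideas behind these steps are not new. The semilinear structure of
(A.1) is the small-scale decomposition of \cite{HLS}. The logarithm of a divided
difference is Grunsky's kernel \cite{Gr}. Damping a constraint by a term that
vanishes on it is Baumgarte's method in numerical mechanics \cite{Ba}. The final
contraction is the standard argument for semilinear parabolic equations
\cite{He}.

The result is the following form of the main theorem of \cite{YT}.

\begin{theorem}\label{main}
There is an absolute constant $\epsilon>0$ with the following property. Let
$r\ge4$, and let $\theta_0\in H^r$ describe a bubble, with
$\|\mathcal{Q}_1\theta_0\|_r<\epsilon$. Then (A.1)-(A.2) with initial condition
(\ref{ic}) has a global solution
$$
\theta\in C\big([0,\infty);H^r\big)\cap C^1\big([0,\infty);H^{r-3}\big),\qquad
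L\in C^1[0,\infty).
$$
It describes a bubble at all times, and the area $\mathcal{S}=\pi R^2$ is
constant. For $t\ge0$,
\begin{gather*}
\|\tilde\theta(\cdot,t)\|_r+|\hat\theta(\pm1;t)|+|L(t)-2\sqrt{\pi\mathcal{S}}|
\le C_r\|\mathcal{Q}_1\theta_0\|_r\,e^{-3\sigma t/R^3},\\
|\hat\theta(0;t)-\hat\theta_0(0)|\le C_r\|\mathcal{Q}_1\theta_0\|_r,
\end{gather*}
where $C_r$ depends only on $r$. In particular, the circular shape is
asymptotically stable in $H^r$.
\end{theorem}

\begin{note}\label{data}
In \cite{YT} the modes $\hat\theta_0(\pm1)$ are taken on the small branch of the
closure condition, where $|\hat\theta_0(1)|\le\frac12\|\tilde\theta_0\|_1$. Such
curves are convex when $\epsilon$ is small, so they are bubbles and Theorem
\ref{main} covers them.
\end{note}

In \S2 we introduce the damped equation (B), show that its solutions solve
(A.1)-(A.2), and deduce Theorem \ref{main} from Propositions \ref{nonlin} and
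\ref{exist} and Lemma \ref{first}. In \S3 we prove two lemmas on Fourier series.
They are used in \S4 to estimate the nonlinear terms. In \S5 we solve (B) and
comment on uniqueness. The appendix contains the proof of Lemma \ref{first}.

\section{Equivalent evolution equations}
From now on $r\ge4$. The letters $C$, $\delta$ and $\rho$ denote positive absolute
constants, independent of $r$, $\sigma$ and $A_\mu$.

\begin{definition}
Let $d=1$ or $2$. For $k\in\mathbb{Z}^d$ put $w(k)=1+|k|/2$, where
$|(a,b)|=|a|+|b|$. We equip $H^s(\mathbb{T}^d)$ with the norm
$$
\nm{f}_s^2=\sum_kw(k)^{2s}|\hat f(k)|^2 .
$$
$H^s_0$ is the space of real functions in $H^s=H^s(\mathbb{T})$ with zero mean,
and $\mathcal{B}=\{u\in H^r_0:\nm{u}_r<\delta\}$.
\end{definition}

Since $w(k)\le|k|$ for $|k|\ge2$, the two norms on $H^s$ satisfy
\begin{equation}\label{norms}
\nm{\mathcal{Q}_1f}_s\le\|\mathcal{Q}_1f\|_s,\qquad \|f\|_s\le2^s\nm{f}_s .
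\end{equation}

Our unknown is $u=\theta-\hat\theta(0)$. The next two definitions do not require
the curve to be closed.

\begin{definition}
Let
$$
\mathcal{D}f(\alpha,\beta)=\sum_{k\ne-1}\hat f(k)E_k,\qquad
E_k=\frac{e^{i(k+1)\alpha}-e^{i(k+1)\beta}}{(k+1)(e^{i\alpha}-e^{i\beta})}.
$$
For $u\in\mathcal{B}$ we put
$$
q=\mathcal{D}(e^{iu}-1),\qquad h=\log(1+q),\qquad
\mathcal{K}f(\alpha)=\frac1\pi\,\partial_\alpha\!\int_0^{2\pi}h(\alpha,\beta)f(\beta)\,d\beta .
$$
We write $\mathcal{K}=\mathcal{K}_1+i\mathcal{K}_2$, where $\mathcal{K}_1$ and
$\mathcal{K}_2$ are formed from $\Re h$ and $\Im h$.
\end{definition}

\begin{definition}
For $u\in\mathcal{B}$ we put
\begin{align*}
g&=(I+A_\mu\mathcal{K}_2)^{-1}u_{\alpha\alpha},&
V&=\mathcal{H}g+\mathcal{K}_1g,&
Y&=\mathcal{J}\big((1+u_\alpha)V\big),\\
F&=V_\alpha+(1+u_\alpha)Y,&
m&=\av{(1+u_\alpha)V},&
p&=\av{e^{i\alpha+iu}}.
\end{align*}
\end{definition}

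The functions $g$, $V$ and $Y$ will turn out to be multiples of $\gamma$, $U$ and
$T$, and $p$ measures the failure of the curve to close. The damped equation, in
a new time variable $\tau$, is
\begin{equation*}
u_\tau=F-\av F-12\,\Im\big(p\,e^{-i\alpha}\big).\tag{B}
\end{equation*}

\begin{prop}\label{nonlin}
There is $\delta>0$ such that, for $u\in\mathcal{B}$, we have
$q\in H^r(\mathbb{T}^2)$ and $\sup|q|\le\frac12$, the operator
$I+A_\mu\mathcal{K}_2$ is invertible on $L^2$, and $g,V,Y\in H^{r-2}$. The numbers
$m$ and $\av F$ depend continuously on $u$, and $|m|+|\av F|\le C\nm{u}_r$. The
right side of (B) equals $-\mathcal{A}u+N(u)$, where $\mathcal{A}$ has symbol
$$
\lambda_k=\max\{6,\,|k|^3-|k|\},
$$
and $N:\mathcal{B}\to H^{r-2}_0$ satisfies $N(0)=0$ and
\begin{equation}\label{lip}
\nm{N(u)-N(v)}_{r-2}\le C\big(\nm{u}_r+\nm{v}_r\big)\nm{u-v}_r .
\end{equation}
\end{prop}

\begin{remark}
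The proof is in \S4.
\end{remark}

\begin{lemma}\label{equiv}
Let $u\in C([0,\infty);\mathcal{B})\cap C^1([0,\infty);H^{r-3})$ solve (B) with
$u(0)=\theta_0-\hat\theta_0(0)$, where $\av{e^{i\alpha+i\theta_0}}=0$. Put
\begin{equation}\label{back}
\vartheta=\hat\theta_0(0)+\int_0^\tau\av F\,d\tau',\qquad
\ell=\exp\Big(-\int_0^\tau m\,d\tau'\Big),\qquad
t=\frac2\sigma\int_0^\tau\ell^3\,d\tau'.
\end{equation}
Then $\theta=u+\vartheta$ and $L=2\pi\ell$, as functions of $t$, satisfy
(A.1)-(A.2) and (\ref{ic}). Moreover, $\theta$ describes a bubble at each time,
and $\mathcal{S}$ is constant.
\end{lemma}

\begin{proof}
We first show that the curve stays closed. Let $\zeta=e^{i\alpha+iu}$. Since
$Y_\alpha=(1+u_\alpha)V-m$ and $\zeta_\alpha=i(1+u_\alpha)\zeta$,
\begin{equation}\label{key}
\partial_\alpha\big[(Y+iV)\zeta\big]=(iF-m)\zeta .
\end{equation}
Taking means gives $\av{iF\zeta}=mp$. Hence, by (B),
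$$
p_\tau=\av{iu_\tau\zeta}=\big(m-i\av F\big)p-12i\,\av{\zeta\Im(pe^{-i\alpha})},
$$
so $|p_\tau|\le C|p|$. As $p(0)=0$, Gronwall's inequality gives $p\equiv0$. The
damping term therefore vanishes, and
\begin{equation}\label{tau}
\theta_\tau=F,\qquad \ell_\tau=-m\ell .
\end{equation}

Next we identify the velocity. Let
$z=\ell e^{i\vartheta}\int_0^\alpha\zeta\,d\beta$. The coefficient of
$e^{-i\alpha}$ in the Fourier series of $e^{iu}$ is $p=0$, and $E_0=1$.
Integrating the series term by term, we get
$$
z(\alpha)-z(\beta)=-i\ell e^{i\vartheta}\,(e^{i\alpha}-e^{i\beta})\big(1+q(\alpha,\beta)\big).
$$
Since $|q|\le\frac12$, the curve does not intersect itself. The logarithmic
derivative of this identity in $\alpha$ is
$$
\frac{z_\alpha(\alpha)}{z(\alpha)-z(\beta)}
=\frac12\cot\frac{\alpha-\beta}2+\frac i2+h_\alpha(\alpha,\beta),
$$
so that
$$
\mathcal{C}f=\mathcal{H}f+i\av f+\mathcal{K}f .
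$$
The ranges of $\mathcal{H}$, $\mathcal{K}_1$ and $\mathcal{K}_2$ consist of
functions of zero mean, so $\av g=\av V=0$. It follows that $\gamma=\sigma g/\ell$
is the unique solution of zero mean of the first equation in (A.2), and that
$$
U=\frac{\sigma}{2\ell^2}V,\qquad T=\frac{\sigma}{2\ell^2}Y .
$$
Because $d\tau/dt=\sigma/(2\ell^3)$, the system (A.1) is exactly (\ref{tau}).

Finally, (\ref{key}) and (\ref{tau}) give
$z_{\alpha\tau}=(iF-m)z_\alpha=\partial_\alpha[(Y+iV)z_\alpha]$. Thus
$z_\tau-(Y+iV)z_\alpha$ is independent of $\alpha$, and an integration by parts
gives
$$
\mathcal{S}_\tau=\Im\int_0^{2\pi}z_\tau^\ast z_\alpha\,d\alpha
=-2\pi\ell^2\av V=0 .
$$
\end{proof}

\subsection{Main results.}

\begin{prop}\label{exist}
There is $\rho\in(0,\delta)$ such that, for every $u_0\in H^r_0$ with
$\nm{u_0}_r<\rho/2$, equation (B) has a solution
$u\in C([0,\infty);\mathcal{B})\cap C^1([0,\infty);H^{r-3})$ with $u(0)=u_0$ and
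$$
\nm{u(\tau)}_r\le2\nm{u_0}_r\,e^{-6\tau}.
$$
\end{prop}

\begin{lemma}\label{first}
If $\theta_0\in H^4$ describes a bubble, then
$|\hat\theta_0(\pm1)|\le\|\tilde\theta_0\|_4$.
\end{lemma}

\begin{remark}
Proposition \ref{exist} is proved in \S5 and Lemma \ref{first} in the appendix.
For the data of Note \ref{data} the inequality of the lemma holds by assumption.
The lemma is needed only to show that every bubble satisfies it.
\end{remark}

\noindent{\bf Proof of Theorem \ref{main}:}
Let $\eta=\|\tilde\theta_0\|_r$ and $u_0=\theta_0-\hat\theta_0(0)$. We have
$\|\tilde\theta_0\|_4\le2^{4-r}\eta$, so (\ref{norms}) and Lemma \ref{first} give
$$
\nm{u_0}_r\le\eta+\sqrt2\,(3/2)^r\,2^{4-r}\eta\le9\eta .
$$
Take $\epsilon=\rho/18$. Proposition \ref{exist} provides a solution of (B) with
$\nm{u}_r\le18\eta e^{-6\tau}$, and Lemma \ref{equiv} turns it into a solution of
(A.1)-(A.2) with constant area.

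By Proposition \ref{nonlin}, $|m|+|\av F|\le C\eta e^{-6\tau}$. Hence
(\ref{back}) shows that $|\vartheta-\hat\theta_0(0)|\le C\eta$ and that $\ell$ has
a limit $\ell_\infty$, with
$$
|\log\ell_\infty|\le C,\qquad |\ell-\ell_\infty|\le C\eta e^{-6\tau},\qquad
\Big|\frac{\sigma t}2-\ell_\infty^3\tau\Big|\le C .
$$
So $t$ ranges over all of $[0,\infty)$, and
$e^{-6\tau}\le Ce^{-3\sigma t/\ell_\infty^3}$. Since $u\to0$ uniformly,
$\mathcal{S}/\ell^2\to\pi$. Therefore $\ell_\infty=R$, that is
$2\pi\ell_\infty=2\sqrt{\pi\mathcal{S}}$. The stated bounds now follow from
(\ref{norms}), because $\theta-\hat\theta(0;t)=u$ and $\hat\theta(0;t)=\vartheta$.
\hfill$\square$

\section{Preliminary Lemmas}
The first lemma is the usual algebra property, with a constant independent of
$s$.

\begin{lemma}\label{alg}
For $s\ge2$ and $f_1,f_2\in H^s(\mathbb{T}^d)$, $d=1,2$,
$$
\sup|f_1|\le C\nm{f_1}_s,\qquad \nm{f_1f_2}_s\le C\nm{f_1}_s\nm{f_2}_s .
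$$
\end{lemma}

\begin{proof}
The first bound follows from the Cauchy-Schwarz inequality, since
$\sum_jw(j)^{-4}<\infty$. For the second, let
$\kappa_{jk}=w(k)/\big(w(j)w(k-j)\big)$. Then $\kappa_{jk}\le1$ and
$\kappa_{jk}\le w(j)^{-1}+w(k-j)^{-1}$, so
$$
\sum_j\kappa_{jk}^{2s}\le\sum_j\kappa_{jk}^4\le16\sum_jw(j)^{-4}.
$$
By the Cauchy-Schwarz inequality,
$$
w(k)^{2s}|\widehat{f_1f_2}(k)|^2\le
C\sum_jw(j)^{2s}|\hat f_1(j)|^2\,w(k-j)^{2s}|\hat f_2(k-j)|^2 .
$$
Now sum over $k$.
\end{proof}

\begin{note}\label{ops}
The operators $\mathcal{H}$, $\Re$, $\Im$, the Fourier projections and the
inclusions between the spaces $H^s$ have norm at most $1$, and
$\nm{f_\alpha}_{s-1}\le2\nm{f}_s$. Also $\nm{\mathcal{J}f}_s\le C\nm{f}_s$ for
$s\ge2$. Indeed $\mathcal{J}f=f_1-f_1(0)$ with
$f_1=\sum_{k\ne0}\hat f(k)e^{ik\alpha}/(ik)$, and Lemma \ref{alg} bounds $f_1(0)$.
\end{note}

\begin{lemma}\label{kernel}
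Let $s\ge1$. For $f$ on $\mathbb{T}$ and $h$ on $\mathbb{T}^2$,
$$
\nm{\mathcal{D}f}_s\le\nm{f}_s,\qquad
\Big|\!\Big|\!\Big|\frac1\pi\,\partial_\alpha\!\int_0^{2\pi}h(\alpha,\beta)f(\beta)\,d\beta
\Big|\!\Big|\!\Big|_{s-1}\le4\nm{h}_s\nm{f}_0 .
$$
\end{lemma}

\begin{proof}
By the formula for a geometric sum, $E_k$ is the average of the $|k+1|$
exponentials $e^{ia\alpha+ib\beta}$ with $a+b=k$, where $a,b\ge0$ if $k\ge0$ and
$a,b\le-1$ if $k\le-2$. In both cases $|a|+|b|=|k|$. So the $E_k$ are mutually
orthogonal and $\nm{E_k}_s\le w(k)^s$, which is the first bound.

The function in the second bound has Fourier coefficients
$2ia\sum_b\hat h(a,b)\hat f(-b)$. Apply the Cauchy-Schwarz inequality in $b$, and
use $|a|\,w(a)^{s-1}\le2w(a,b)^s$.
\end{proof}

\section{Nonlinear estimate}

\begin{definition}
Let $j=1$ or $2$. A map $f$ from $\mathcal{B}$ to a Banach space $Z$ is $O_j(Z)$
if $f(0)=0$ and
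$$
\|f(u)-f(v)\|_Z\le C\big(\nm{u}_r+\nm{v}_r\big)^{j-1}\nm{u-v}_r .
$$
\end{definition}

We take $\delta\le1$, so an $O_2$ map is also $O_1$. We use three rules, in which
all bounds are by absolute constants.
\begin{enumerate}
\item[(i)] Sums and bounded linear images of $O_j$ maps are $O_j$.
\item[(ii)] A bounded bilinear function of two $O_1$ maps is $O_2$.
\item[(iii)] Let $Z$ be an algebra with $\|xy\|\le C\|x\|\|y\|$, let $f$ be
$O_1(Z)$, and let $|c_n|\le1$. Then, after $\delta$ is reduced,
$\sum_{n\ge j}c_nf^n$ is $O_j(Z)$.
\end{enumerate}
Rules (i) and (ii) are immediate. For (iii), reduce $\delta$ so that
$C\|f\|\le\frac12$ on $\mathcal{B}$, and sum the inequalities
$\|x^n-y^n\|\le n\big(C\max\{\|x\|,\|y\|\}\big)^{n-1}\|x-y\|$.

\medskip
\noindent{\bf Proof of Proposition \ref{nonlin}:}
We use Lemma \ref{alg} and Note \ref{ops} throughout. By (iii), $e^{iu}-1$ is
$O_1(H^r)$ and $e^{iu}-1-iu$ is $O_2(H^r)$. By Lemma \ref{kernel}, $q$ is
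$O_1(H^r(\mathbb{T}^2))$, so $\sup|q|\le\frac12$ for small $\delta$. By (iii), $h$
is also $O_1(H^r(\mathbb{T}^2))$. Lemma \ref{kernel} then shows that
$$
\mathcal{K}_1\ \text{and}\ \mathcal{K}_2\ \text{are}\
O_1\big(\mathcal{L}(L^2,H^{r-1})\big).
$$
Applying (iii) to the Neumann series, we see that $I+A_\mu\mathcal{K}_2$ is
invertible and that $(I+A_\mu\mathcal{K}_2)^{-1}-I$ is $O_1(\mathcal{L}(L^2))$.
Hence $g$ is $O_1(L^2)$.

Since $g=u_{\alpha\alpha}-A_\mu\mathcal{K}_2g$, we have $g\in H^{r-2}$ and
$$
V=\mathcal{H}u_{\alpha\alpha}+V_2,\qquad
V_2=(\mathcal{K}_1-A_\mu\mathcal{H}\mathcal{K}_2)g,
$$
where $V_2$ is $O_2(H^{r-1})$ by (ii). As $r-2\ge2$, the space $H^{r-2}$ is an
algebra. So $V$ and $Y$ are $O_1(H^{r-2})$, and $m$ and
$\av F=\av{(1+u_\alpha)Y}$ are $O_1(\mathbb{R})$. Using
$\partial_\alpha\mathcal{H}u_{\alpha\alpha}=-\Lambda^3u$ and
$\mathcal{J}\mathcal{H}u_{\alpha\alpha}=\Lambda u-(\Lambda u)|_{\alpha=0}$, we
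obtain
$$
F-\av F=-(\Lambda^3-\Lambda)u+F_2-\av{F_2},\qquad
F_2=\partial_\alpha V_2+\mathcal{J}(V_2+u_\alpha V)+u_\alpha Y,
$$
and $F_2$ is $O_2(H^{r-2})$.

It remains to expand the damping term. Let $\Pi f=\hat f(-1)e^{-i\alpha}$. Then
$pe^{-i\alpha}=\Pi e^{iu}$. Since $u$ is real,
$$
12\,\Im(pe^{-i\alpha})=6\big(\hat u(1)e^{i\alpha}+\hat u(-1)e^{-i\alpha}\big)
+12\,\Im\Pi(e^{iu}-1-iu).
$$
The symbol $|k|^3-|k|$ of $\Lambda^3-\Lambda$ vanishes for $|k|=1$ and is at least
$6$ for $|k|\ge2$. So the linear terms in (B) add up to $-\mathcal{A}u$. The
remainder
$$
N(u)=F_2-\av{F_2}-12\,\Im\Pi(e^{iu}-1-iu)
$$
is real, has zero mean, and is $O_2(H^{r-2})$. This is (\ref{lip}).
\hfill$\square$

\section{Existence of Solutions}
The operator $\mathcal{A}$ has order three, while $N$ loses only two derivatives.
This is all that the contraction needs.

\medskip
\noindent{\bf Proof of Proposition \ref{exist}:}
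We have $\lambda_k\ge6$ and $w(k)^2\le C\big(1+(\lambda_k-6)^{2/3}\big)$. Since
$x^{2/3}e^{-x}\le1$ for $x\ge0$, it follows that for $\tau>0$
\begin{equation}\label{semi}
\nm{e^{-\tau\mathcal{A}}f}_r\le e^{-6\tau}\nm{f}_r,\qquad
\nm{e^{-\tau\mathcal{A}}f}_r\le C(1+\tau^{-2/3})e^{-6\tau}\nm{f}_{r-2}.
\end{equation}
Let $X$ be the Banach space of continuous $u:[0,\infty)\to H^r_0$ with
$\|u\|_X=\sup_\tau e^{6\tau}\nm{u(\tau)}_r<\infty$. On the ball
$\|u\|_X\le\rho<\delta$ define
$$
\Psi u(\tau)=e^{-\tau\mathcal{A}}u_0
+\int_0^\tau e^{-\tau'\mathcal{A}}N\big(u(\tau-\tau')\big)\,d\tau' .
$$
By (\ref{semi}) and dominated convergence, $\Psi u$ is continuous with values in
$H^r_0$. For $u$ and $v$ in the ball, (\ref{lip}) gives
$\nm{N(u(\tau))-N(v(\tau))}_{r-2}\le C\rho e^{-12\tau}\|u-v\|_X$. Therefore
$$
e^{6\tau}\nm{\Psi u(\tau)-\Psi v(\tau)}_r
\le C\rho\|u-v\|_X\int_0^\tau(1+\tau'^{-2/3})e^{-6(\tau-\tau')}d\tau'.
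$$
The last integral is at most $4$. Fix $\rho$ so that $4C\rho\le\frac12$. Then
$$
\|\Psi u-\Psi v\|_X\le\tfrac12\|u-v\|_X,\qquad
\|\Psi u\|_X\le\nm{u_0}_r+\tfrac12\|u\|_X<\rho .
$$
So $\Psi$ is a contraction of the ball into itself, and its fixed point satisfies
$\|u\|_X\le2\nm{u_0}_r$. Each Fourier coefficient of $u$ obeys the corresponding
component of $u_\tau=-\mathcal{A}u+N(u)$. The right side is continuous in
$H^{r-3}$, so $u\in C^1([0,\infty);H^{r-3})$ and $u$ solves (B).
\hfill$\square$

\begin{remark}
The same estimate gives uniqueness. Take another solution of (A.1)-(A.2) and
(\ref{ic}) on some time interval, with the same regularity, with $L>0$, and
describing a bubble at each time. Let $v$ be $\theta-\hat\theta(0;t)$ for this
solution, as a function of its own time $\tau$. While $v\in\mathcal{B}$, the
identification of the velocity in Lemma \ref{equiv} shows that $v$ solves (B), so
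$v=\Psi v$. Hence $v=u$ on any interval $[0,\tau_1]$ on which
$e^{6\tau}\nm{v}_r\le\rho$. Since $\|u\|_X<\rho$, continuity gives $v=u$
throughout. Then (\ref{back}) determines $\hat\theta(0;t)$, $L$ and $t$.
\end{remark}

\section{Appendix}
We use the classical four vertex theorem (see Osserman \cite{Os}): the curvature
of a regular simple closed $C^2$ plane curve is constant or has at least four
local extrema.

\medskip
\noindent{\bf Proof of Lemma \ref{first}:}
Since $\theta_0\in H^4\subset C^3$ and the curvature is $1+\theta_0'$, the
function $\theta_0''$ has at least four zeros in a period. For some $\phi$,
$$
\theta_0''=-2|\hat\theta_0(1)|\cos(\alpha-\phi)+\tilde\theta_0'' .
$$
Because $\sum_{|k|\ge2}k^{-2}<2$, both $|\tilde\theta_0''|$ and
$|\tilde\theta_0'''|$ are at most $\sqrt2\|\tilde\theta_0\|_4$. Suppose that
$|\hat\theta_0(1)|>\|\tilde\theta_0\|_4$. Then $\theta_0''\ne0$ on the two arcs
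where $|\cos(\alpha-\phi)|\ge1/\sqrt2$. On each of the other two arcs
$|\sin(\alpha-\phi)|\ge1/\sqrt2$, so $\theta_0'''\ne0$ and $\theta_0''$ has at
most one zero. This leaves at most two zeros in all, a contradiction.
\hfill$\square$

\end{document}
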